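\documentclass[12pt,oneside]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\lib}{\mathsf{lib}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\maj}{\mathsf{maj}}

\title{Rationalization by majoritarian ballots:\\ a direct proof for all shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Alcantud, Cantone, Giarlotta, and Watson proved that, for any share $s\in[0,1)$, a possibly indecisive choice behavior satisfies Chernoff's axiom exactly when it is the outcome of a vote with threshold $s$ among binary relations.
We give a short proof of this theorem from the definitions alone.
The electorate has one voter for each menu, plus as many neutral voters as can be added before their share exceeds $s$.
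This one construction covers zero, rational, and irrational shares.
The same counting also gives a tight bound, in terms of the liberal number, on the number of voters needed at any share.
\end{abstract}


\section{Introduction}\label{SECT:intro}

A choice behavior that no single preference explains may still be explained by several preferences acting together: see, e.g., \citet{May1954} and \citet{KRS2002}.
In the model of \citet{ACGW2022}, they act by voting.
Each voter is a binary relation and endorses the undominated items of a menu.
An item is selected when the proportion of voters endorsing it exceeds a fixed share $s\in[0,1)$.

The main theorem of that paper says that, whatever $s$ is, the model explains precisely the behaviors that satisfy the axiom of \citet{Chernoff1954}, known as Axiom~$\alpha$.\footnote{This is Theorem~1 (rational shares) together with Corollary~2 (real shares) in \citet{ACGW2022}. All numbering and comparisons refer to that preprint. The journal version \citep{ACGW2023} has the same characterization, with `pluralist' in place of `majoritarian'; we have not been able to consult its proofs.}
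Its proof takes the case $s=0$ from \citet{AA1995}, moves up to an auxiliary share $t>s$, and then moves down to $s$.
A further argument handles irrational shares.

Here we reach $s$ directly. A small case shows how.

\begin{example}\label{EX:intro} \textit{(An irrational share)}
A decision maker rejects $z$ from the menu $\{x,y,z\}$, and makes no other rejection from this menu or its submenus.
Take two voters: the only opinion of the first is that $x$ dominates $z$, and the only opinion of the second is that $y$ dominates $z$.
An item is selected exactly when at least one of them endorses it.

To explain this behavior with $s=1/\sqrt2\approx0.707$, add neutral voters, who endorse everything, one at a time.
Their share of the electorate runs through
\[
\tfrac13\,,\quad \tfrac24\,,\quad \tfrac35\,,\quad \tfrac46\,,\quad \tfrac57\approx0.714\,,\quad\ldots
\]
Stop at four, since a fifth would take this share above $s$.
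Now $z$ receives the share $\frac46\leqslant s$ in $\{x,y,z\}$, whereas every selected item receives at least $\frac56>\frac57>s$.
\end{example}

This stopping rule always works, and the initial voters can always be written down by a one-line formula.
These two observations make up our proof of the characterization (\textit{Theorem~\ref{THM:main}}).
As a complement, we show that adding neutral voters is, in the worst case, the cheapest way to pass from share $0$ to share $s$ (\textit{Theorem~\ref{THM:size}}).

\smallskip

Section~\ref{SECT:prelim} fixes the terminology.
Section~\ref{SECT:ballots} recalls the model, credits the ideas we use, and states the characterization.
Section~\ref{SECT:size} counts voters, and Section~\ref{SECT:final} adds two comments.
The Appendix contains complete proofs of the two theorems; the first of them uses no other result.


\section{Quasi-choices, voters, and ballots}\label{SECT:prelim}

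We adopt the terminology of \citet{ACGW2022}.
Throughout, $X$ is a finite set of $n\geqslant2$ \textsl{items}, whose subsets are called \textsl{menus}.
A \textsl{quasi-choice} assigns to every menu $A$ a set $c(A)\subseteq A$, possibly empty.
It is a \textsl{choice} if it selects something from every nonempty menu.

\begin{definition}\label{DEF:voter}
A \textsl{voter} is any binary relation $\to$ on $X$, with loops and cycles allowed; we read $y\to x$ as `$y$ dominates $x$'.
The voter \textsl{endorses $x$ in $A$} if $x\in A$ and no $y\in A$ satisfies $y\to x$.
Her \textsl{ballot} is the quasi-choice that selects from each menu the items she endorses in it.
\end{definition}

The empty relation endorses all items of all menus; we call it a \textsl{neutral} voter.
Only one consistency property is needed \citep{Chernoff1954,Sen1971}:

\begin{description}
\item[Axiom $\alpha\,$:] $A\cap c(B)\subseteq c(A)$ whenever $A\subseteq B\subseteq X$.
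\end{description}


\section{Representation by ballots}\label{SECT:ballots}

\subsection{The model}

\begin{definition}[\citealp{ACGW2022}]\label{DEF:majoritarian}
Let $s\in[0,1)$ be a real number.
An \textsl{$s$-representation} of a quasi-choice $c$ is a finite list of $k\geqslant1$ voters, with repetitions allowed, such that for all $A\subseteq X$ and $x\in X$,
\begin{equation}\label{EQ:rep}
x\in c(A)\quad\Longleftrightarrow\quad
\frac{\text{number of voters who endorse $x$ in $A$}}{k}>s.
\end{equation}
When such a list exists, $c$ is \textsl{$s$-majoritarian}.
\end{definition}

If $x\notin A$, both sides of \eqref{EQ:rep} are false.
Hence it is enough to check \eqref{EQ:rep} for $x\in A$.

\subsection{Relation with earlier work}

The case $s=0$ of the characterization is due to \citet{AA1995}; see also \citet{DKS2015} for a related multi-criteria rationalization.
We claim no novelty for this case, although our argument proves it along with the others.

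For $s>0$, \citet{ACGW2022} transform a $0$-representation in three stages.
\begin{description}
\item[\rm(1)] They replicate each ballot $r$ times and add $r^2$ neutral ballots. For large $r$, this gives a $t$-representation with $t>s$ rational.
\item[\rm(2)] If $s$ is rational, they replicate again to clear denominators, and lower the share from $t$ to $s$ by adding `hypercritical' ballots, which select nothing.
\item[\rm(3)] If $s$ is irrational, they apply the rational case to a larger share, replicate once more, perturb the threshold, and add a suitable number of hypercritical ballots.
\end{description}

Our two kinds of voters both have precedents.
Neutral voters come from stage~(1).
The closest earlier argument is Lemma~5(i) of the same paper, which passes from share $0$ to share $\frac12$ by doubling the electorate with neutral voters; our stopping rule extends that step to every share.
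Using one rationale per menu is the familiar way to see that every choice function fits the model of \citet{KRS2002}.
Ballots that endorse an item only within a prescribed menu occur in the proofs of Lemma~6 and Theorem~2 of \citet{ACGW2022}.

Our contribution is to observe that these two devices suffice.
Replication, the auxiliary share, the padding by hypercritical ballots, the separate treatment of irrational shares, and the appeal to an external theorem can all be dropped.

\subsection{Characterization}

\begin{theorem}[\citealp{ACGW2022}]\label{THM:main}
For any quasi-choice $c$ over $X$, each of these conditions implies the other two:
\begin{itemize}
\item[\rm(i)] Axiom~$\alpha$ holds for $c$;
\item[\rm(ii)] there is a real $s\in[0,1)$ for which $c$ is $s$-majoritarian;
\item[\rm(iii)] $c$ is $s$-majoritarian for all real $s\in[0,1)$.
\end{itemize}
\end{theorem}

The version for rational shares is included, because both `some rational share' and `all rational shares' follow from (iii) and imply (ii).

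In the proof, the voter attached to a menu $B$ supports the items of $c(B)$ as long as nothing outside $B$ is on offer.
Axiom~$\alpha$ says precisely that such a voter never supports a rejected item.
The neutral voters then bring every available item within one vote of being elected.


\section{Counting voters: the cost of raising the share}\label{SECT:size}

For a quasi-choice $c$ satisfying Axiom~$\alpha$, let $\maj_s(c)$ be the least number of voters in an $s$-representation of $c$.
The values $\lib(c)=\maj_0(c)$ and $\dem(c)=\maj_{1/2}(c)$ are the \textsl{liberal} and \textsl{democratic numbers} of \citet{ACGW2022}.

Adding neutral voters to a smallest $0$-representation gives a bound that cannot be improved.

\begin{theorem}\label{THM:size}
If $c$ satisfies Axiom~$\alpha$ and $s\in[0,1)$, then
\begin{equation}\label{EQ:size}
\maj_s(c)\;\leqslant\;\left\lfloor\frac{\lib(c)-1}{1-s}\right\rfloor+1.
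\end{equation}
For each $\ell\geqslant1$, there is a choice over $\ell+1$ items that has liberal number $\ell$ and attains equality in \eqref{EQ:size} for all $s$.
\end{theorem}

Taking $s=\frac12$ sharpens the estimate $\dem(c)\leqslant2\,\lib(c)$ of \citet[Lemma~5(i)]{ACGW2022}:

\begin{corollary}
If $c$ satisfies Axiom~$\alpha$, then $\dem(c)\leqslant2\,\lib(c)-1$.
Equality occurs for every value of the liberal number.
\end{corollary}


\section{Final remarks}\label{SECT:final}

The proof of Theorem~\ref{THM:main} does not require that all menus be observed.
Suppose $c$ is defined only on a nonempty collection $\mathcal D$ of menus, and restrict Axiom~$\alpha$ and \eqref{EQ:rep} to $\mathcal D$.
Then the same argument applies, with one voter for each of the $m=|\mathcal D|$ observed menus.

The proof also shows why choice data cannot reveal the share.
The voters attached to menus depend on $c$ but not on $s$, whereas the number of neutral voters depends on $s$ but not on $c$.


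\section*{Appendix: Main Proofs}

\noindent\underline{\textsc{Proof of Theorem~\ref{THM:main}}}.
Clearly (iii) implies (ii).

\medskip
\noindent\textbf{(ii)$\;\Longrightarrow\;$(i):}
Let $x\in A\subseteq B$.
A voter who endorses $x$ in $B$ also endorses it in $A$.
By \eqref{EQ:rep}, $x\in c(B)$ therefore implies $x\in c(A)$.

\medskip
\noindent\textbf{(i)$\;\Longrightarrow\;$(iii):}
Fix $s\in[0,1)$.
For each of the $m=2^n$ menus $B$, take the voter
\[
y\to_B x\quad\Longleftrightarrow\quad y\notin B\ \text{ or }\ x\notin c(B).
\]
Add $j$ neutral voters, where $j\geqslant0$ is the largest integer with $\frac{j}{m+j}\leqslant s$.
It exists because this ratio starts at $0$ and tends to $1$.

Let $x\in A\subseteq X$.
By its definition, $\to_B$ endorses $x$ in $A$ if and only if $A\subseteq B$ and $x\in c(B)$.
\begin{itemize}
\item If $x\notin c(A)$, then by Axiom~$\alpha$ there is no such $B$. So $x$ receives the share $\frac{j}{m+j}\leqslant s$.
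\item If $x\in c(A)$, then $B=A$ qualifies. So $x$ receives a share of at least $\frac{j+1}{m+j}>\frac{j+1}{m+j+1}>s$, by the maximality of $j$.
\end{itemize}
Thus \eqref{EQ:rep} holds. \qed

\bigskip\bigskip

\noindent\underline{\textsc{Proof of Theorem~\ref{THM:size}}}.
\begin{description}
\item[(Upper bound)]
Put $\ell=\lib(c)$, and let $k$ be the right-hand side of \eqref{EQ:size}.
Then $k\geqslant\ell$, and $k$ is the least integer with $(1-s)k>\ell-1$.
Since $1-s\leqslant1$, minimality gives $(1-s)k\leqslant\ell$.
These two inequalities read
\[
k-\ell\;\leqslant\;sk\;<\;k-\ell+1.
\]
Add $k-\ell$ neutral voters to a $0$-representation with $\ell$ voters.
In any menu, a rejected item gets exactly $k-\ell$ endorsements, and a selected item gets at least $k-\ell+1$.
So these $k$ voters form an $s$-representation.

\item[(Tightness)]
On $X=\{0,1,\ldots,\ell\}$, let $c(X)=X\setminus\{0\}$, and let $c(A)=A$ for all $A\neq X$.\footnote{This is the choice $c_{\ell,\ell}$ in Lemma~6 of \citet{ACGW2022}, where its liberal number is computed. Example~\ref{EX:intro} is the case $\ell=2$.}
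For $i=1,\ldots,\ell$, take the voter whose only arrow is $i\to0$.
These voters form a $0$-representation, so $c$ satisfies Axiom~$\alpha$ and $\lib(c)\leqslant\ell$.

Now consider any $s$-representation of $c$, with $k$ voters.
For each $i\geqslant1$, the item $0$ is selected from $X\setminus\{i\}$ but not from $X$.
Hence some voter $\to_i$ endorses $0$ in $X\setminus\{i\}$ but not in $X$.
For her, $i$ is the unique item dominating $0$, so the voters $\to_1,\ldots,\to_\ell$ are distinct.
The $\ell-1$ of them with $i\neq1$ do not endorse $0$ in $X\setminus\{1\}$, where it is nevertheless selected.
Therefore $k-(\ell-1)>sk$, which gives
\[
\maj_s(c)\;\geqslant\;\left\lfloor\frac{\ell-1}{1-s}\right\rfloor+1.
\]
The case $s=0$ yields $\lib(c)=\ell$, and equality in \eqref{EQ:size} follows for all $s$. \qed
\end{description}


\end{document}
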